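\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\im}{im}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem{lem}{Lemma}[subsection]
\renewcommand{\thelem}{\thesubsection.\Alph{lem}}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defins}{Definitions}
\newtheorem*{example}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Linking numbers and torsion of the Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shumakovitch conjectured that the Khovanov homology of a non-split link has
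$2$-torsion unless the link is the unknot or a connected sum of Hopf links. He
proved this for alternating links, and Cheng recently proved it for knots. We
show that the parities of the linking numbers usually force such torsion by
themselves. Join two components of a link by an edge if their linking number is
odd. If the integer Khovanov homology has no $\Z_2$-summand, then every block of
this graph is a complete graph of even order. Moreover, two components that are
joined by a path but not by an edge form a split link. This proves the
conjecture for all $m$-component links outside of at most $m^{2m}$ of the
$2^{m(m-1)/2}$ parity classes.
\end{abstract}
\maketitle

\section{Introduction}
Let $L=K_1\cup\dots\cup K_m$ be an oriented link in $S^3$. We write $\HH(L)$ for
its integer Khovanov homology~\cite{Kh}, and $\HH_{\Z_2}(L)$ and
$\tH_{\Z_2}(L)$ for the standard and reduced homology over $\Z_2$. The graded
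Euler characteristic of the last one is the Jones polynomial
$\widetilde J_L(q)$, normalized to be $1$ on the unknot.

In~\cite{Sh1}, Shumakovitch described the torsion of $\HH(L)$ for homologically
slim links. From this description he deduced the alternating case of the
following statement.

\begin{conj}[{\cite[Conjecture~1]{Sh1}}]
If a non-split link $L$ is neither the unknot nor a connected sum of Hopf links,
then $\HH(L)$ has an element of order $2$.
\end{conj}

Asaeda and Przytycki~\cite{AP} and Przytycki and Sazdanovi\'c~\cite{PS} found
such elements for large classes of adequate and semi-adequate links. Gujral and
Wang~\cite{GW} treated knots of unknotting number one, and Cheng~\cite{Ch} has
now settled the case of all knots. Cheng shows that the reduced homology of a
knot without $\Z_2$-summands lies in a single $q$-grading modulo~$4$. This step
fails for links, as the two-component unlink shows.

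This paper concerns links with several components. We assume nothing about
their diagrams or about the width of their homology.

\begin{defins}
The \emph{linking graph} $\Gamma(L)$ has vertices $1,\dots,m$, with $k$ and $l$
adjacent if $\lk(K_k,K_l)$ is odd. Its \emph{Laplacian} $\Delta$ is the
symmetric matrix over $\Z_2$ with $\Delta_{kl}=\lk(K_k,K_l)$ for $k\ne l$ and
with zero row sums. A \emph{block} of a graph is a maximal connected subgraph
that has at least one edge and no cut vertex. Thus a graph is a forest exactly
when each of its blocks is a single edge.
\end{defins}

Our main result is the following.

\begin{mainthm}\label{thm:graph}
Let $L$ be a link such that $\HH(L)$ has no direct summand $\Z_2$.
\begin{enumerate}
\item[(a)] Every block of $\Gamma(L)$ is a complete graph with an even number of
vertices.
\item[(b)] If $k$ and $l$ are distinct non-adjacent vertices in the same
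connected component of $\Gamma(L)$, then the link $K_k\cup K_l$ is split. In
particular, $\lk(K_k,K_l)=0$.
\end{enumerate}
\end{mainthm}

\begin{maincor}\label{cor:count}
For all but at most $m^{2m}$ of the $2^{m(m-1)/2}$ graphs $\Gamma$ on
$\{1,\dots,m\}$, every link with linking graph $\Gamma$ has a $\Z_2$-summand in
its Khovanov homology. This holds, in particular, whenever $\Gamma$ contains a
cycle but no four pairwise adjacent vertices.
\end{maincor}

\begin{example}
Suppose that $\Gamma(L)$ is a triangle with one more edge attached, or a square
with one diagonal. Then $\HH(L)$ has a $\Z_2$-summand, however the four
components are knotted and entangled. The same is true for a three-component
link whose linking numbers are $1$, $1$, and $2$.
\end{example}

Theorem~\ref{thm:graph} comes from a more general criterion. Suppose that the
components of $L$ are divided between two sublinks $L'$ and $L''$. Call a
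component \emph{odd} if it has odd linking number with the sublink that does not
contain it.

\begin{mainthm}\label{thm:criterion}
Suppose that $L=L'\cup L''$ has an odd component, and that both $L'$ and $L''$
can be partitioned into sublinks of the following kinds:
\begin{enumerate}
\item[(i)] links without odd components;
\item[(ii)] links with non-zero determinant and an even number of odd
components;
\item[(iii)] non-split links with exactly two odd components.
\end{enumerate}
Then $\HH(L)$ has a direct summand $\Z_2$.
\end{mainthm}

There is a further obstruction, which applies to forests as well.

\begin{mainthm}\label{thm:jones}
Let $r$ be the rank of $\Delta$. If $\HH(L)$ has no direct summand $\Z_2$, then
the Poincar\'e polynomial of $\tH_{\Z_2}(L)$ is $(1+t^2q^4)^r$ times a Laurent
polynomial with non-negative coefficients. In particular, $(1+q^4)^r$ divides
$\widetilde J_L(q)$.
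\end{mainthm}

\begin{rem}
Every forest is the linking graph of a link built from unknots and Hopf links by
connected sums and disjoint unions, and such links have torsion-free
homology~\cite{AP}. Hence Theorem~\ref{thm:graph}(a) could only be improved by
excluding complete blocks with $4,6,\dots$ vertices. We have not been able to do
this. Nor do we prove the whole Conjecture. For example, our results give no new
cases with two components.
\end{rem}

The proofs study an operator $u$ of bidegree $(-2,-4)$ attached to the
decomposition $L'\cup L''$. If there are no $\Z_2$-summands and some component
is odd, then $u$ is an acyclic differential on $\tH_{\Z_2}(L)$. To see this we
combine odd Khovanov homology with Ballinger's spectral sequence~\cite{Ba}, in
the form that Cheng~\cite{Ch} gave it for knots. On the other hand, $u$ is the
quadratic term of an involution of the Khovanov complex. The homology associated
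with this involution can be computed by crossing changes, and it is non-zero
under the assumptions of Theorem~\ref{thm:criterion}. Floer homology enters only
through a theorem of Lipshitz and Sarkar~\cite{LS}, which is needed for
case~(iii) and for Theorem~\ref{thm:graph}(b).

Section~\ref{sec:complex} introduces the operators. Section~\ref{sec:algebra}
shows that $u$ is acyclic and proves Theorem~\ref{thm:jones}. The remaining
results are proved in Section~\ref{sec:twisted}.

\section{Khovanov chain complex and its operators}\label{sec:complex}
Coefficients are in $\Z_2$ unless stated otherwise, and $[f,g]=fg+gf$. A
\emph{differential} is any map of square zero, homogeneous or not. It is
\emph{acyclic} if its kernel equals its image.

\subsection{Dots and reverse saddles}
Let $D$ be a diagram of $L$ with $n$ crossings. Its Bar-Natan complex $\CC_h(D)$
over $\Z_2[h]$ is a sum over the states $\sigma\in\{0,1\}^n$, see~\cite{BN,T}.
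The summand of $\sigma$ is the algebra with one generator $X$ for each circle of
$\sigma$, subject to $X^2=hX$. A merge identifies two generators. A split into
circles with generators $X,X'$ is multiplication by $X+X'+h$. Both $X$ and $h$
lower the $q$-grading by $2$. Setting $h=0$ gives the Khovanov complex
$\CC(D)$.

For an edge $e$ of $D$, the \emph{dot} $X_e$ is multiplication by the generator
of the circle through $e$. Fix a marked edge $e_0$. The reduced complexes
$\tC_h(D)$ and $\tC(D)$ are obtained by setting $X_{e_0}=0$.

Let $X_{i,1},\dots,X_{i,4}$ be the dots at the four ends of the crossing $i$, in
cyclic order. Their sum is zero. Put
\[
x_i=X_{i,1}+X_{i,3}+h=X_{i,2}+X_{i,4}+h .
\]
The differential is $d=\sum d_i$, where $d_i$ is the saddle from the
$0$-smoothing to the $1$-smoothing at $i$. Let $H_i$ be the saddle in the
opposite direction. This is the dot-sliding homotopy of~\cite{HN,BS}, and it has
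bidegree $(-1,-2)$. Saddles commute with dots and with saddles at other
crossings. The formulas for a merge and a split give
\begin{equation}\label{eq:local}
d_i^2=H_i^2=0,\qquad [d_i,H_i]=x_i,\qquad x_iH_i=hH_i .
\end{equation}

We identify vectors $\chi\in\Z_2^m$ with sublinks of $L$ and with sets of
vertices of $\Gamma(L)$. Then $\Delta\chi$ is the set of odd components for the
decomposition of $L$ into $\chi$ and its complement. Let $M(\chi)$ be the set of
crossings between these two sublinks. It has even cardinality. Add up the dots
just before and just after each passage of $\chi$ through a crossing. Every edge
of $\chi$ is counted twice, and so is every self-crossing of $\chi$. Hence
\begin{equation}\label{eq:sum}
\sum_{i\in M(\chi)}x_i=0 .
\end{equation}
With all indices running over $M(\chi)$, define
\[
\xi_\chi=\sum_iH_i,\qquad u_\chi=\sum_{i<j}H_iH_j,\qquad
\Pi_\chi=\prod_i(1+H_i)=1+\xi_\chi+u_\chi+\cdots .
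\]
The first operator is the deformation term of Batson and Seed~\cite{BS}. The
second is a version modulo $2$ of the quadratic term in Sano's operator on
$y$-ified homology~\cite{Sa}, which goes back to~\cite{GHM}. All these operators
commute, and $\xi_\chi^2=u_\chi^2=0$ and $\Pi_\chi^2=1$.
By~\eqref{eq:local} and~\eqref{eq:sum},
\begin{equation}\label{eq:du}
[d,\xi_\chi]=0,\qquad [d,u_\chi]=\sum_{i\in M(\chi)}x_iH_i=h\xi_\chi .
\end{equation}

Now let $h=0$. Then $[d,1+H_i]=x_i(1+H_i)$, so $\xi_\chi$, $u_\chi$, and
$\Pi_\chi$ are chain maps of $\CC(D)$. By~\eqref{eq:local}, all dots on $K_k$
induce the same map $X_k$ on homology. For $T\in\Z_2^m$ we put
$X_T=\sum_kT_kX_k$.

We also need the map $\nu$ on $\CC(D)$ from~\cite[Section~3]{Sh1}. It satisfies
\begin{equation}\label{eq:nu}
[d,\nu]=0,\qquad [\nu,X_e]=1\quad\text{for every edge }e .
\end{equation}
Thus $X_{e_0}\nu$ is a chain projection onto $X_{e_0}\CC(D)\cong\tC(D)$. In
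particular, the quotient map $\HH_{\Z_2}(L)\to\tH_{\Z_2}(L)$ is surjective.

\subsection{Perturbed differentials}
\begin{lem}\label{lem:leading}
Let $\partial$ be a differential on a finite-dimensional graded vector space. If
its homogeneous component of highest degree, or that of lowest degree, is
acyclic, then so is $\partial$.
\end{lem}
\begin{proof}
Comparing leading terms shows that the rank of $\partial$ is at least the rank
of this component, which is half the dimension.
\end{proof}

Apply this to a mapping cone. It follows that a quasi-isomorphism for $d$
remains one when terms of non-positive homological degree are added to the
differentials, provided that it intertwines these terms.

We use the homological perturbation lemma in the following form. Let
$\iota,\pi,\kappa$ be the inclusion, projection, and homotopy of a strong
deformation retraction. Perturb the differential of the larger complex by
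$\alpha$, where $\kappa\alpha$ is nilpotent. The new complex retracts onto the
smaller one, whose differential is perturbed by
$\sum_{j\ge0}\pi\alpha(\kappa\alpha)^j\iota$. The new retraction is given by
$\sum(\kappa\alpha)^j\iota$, $\sum\pi(\alpha\kappa)^j$, and
$\sum(\kappa\alpha)^j\kappa$.

\section{Khovanov homology without $\Z_2$-summands}\label{sec:algebra}
Throughout this section, $\HH(L)$ has no direct summand $\Z_2$, and $D$ is any
connected diagram of $L$ with $n\ge1$ crossings.

\subsection{Turner's differential}
Let $R=\Z_2[h]/(h^2)$, and let $\HH_R$ and $\tH_R$ be the homology of
$\CC_h(D)/h^2$ and $\tC_h(D)/h^2$.

\begin{lem}\label{lem:free}
The $R$-modules $\HH_R$ and $\tH_R$ are free, and their reductions modulo $h$
are $\HH_{\Z_2}(L)$ and $\tH_{\Z_2}(L)$. Every $\xi_\chi$ acts as zero on
$\HH_{\Z_2}(L)$ and $\tH_{\Z_2}(L)$.
\end{lem}
\begin{proof}
The connecting map of $0\to\CC\xrightarrow{h}\CC_h/h^2\to\CC\to0$ is Turner's
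differential~\cite{T}. By~\cite[Lemma~3.2.A]{Sh2}, it equals $[\beta,\nu]$,
where $\beta$ is the Bockstein map on $\HH_{\Z_2}(L)$. Our assumption says that
$\beta=0$. So this connecting map vanishes, and by surjectivity so does its
reduced version. The long exact sequences give the first claim.

By~\eqref{eq:du}, $h\xi_\chi=0$ on $\HH_R$ and $\tH_R$. An endomorphism of a
free $R$-module that is killed by $h$ is zero modulo $h$.
\end{proof}

\subsection{Odd Khovanov homology and the Laplacian}
The next lemma holds for every link. The relations between odd dots that it uses
are known, see Manion~\cite{Ma} and Migdail and Wehrli~\cite{MW}. We derive them
because we need the homotopies themselves.

\begin{lem}\label{lem:odd}
Let $\beta^o$ be the Bockstein map on $\HH_{\Z_2}(L)$ defined by the odd
Khovanov complex. Then $[\beta^o,\xi_\chi]=X_{\Delta\chi}$ for every $\chi$.
\end{lem}
\begin{proof}
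We recall the construction of~\cite{ORS}. A state is assigned the exterior
algebra over $\Z$ on its circles. A merge identifies two generators. A split
into circles $a,a'$ is left multiplication by $a-a'$, where the order of the
circles is fixed by an arrow at the crossing. The edges of the cube are then
given signs that make all faces anticommute.

Both composites vanish on a \emph{ladybug} face, where the two surgery arcs have
alternating endpoints on one circle. Such a face is of type X or Y, and
reversing one arrow changes the type. By~\cite[Lemma~1.2]{ORS}, one can require
the product of the four signs to be $+1$ on all faces of one chosen type and
$-1$ on all faces of the other. The resulting complex reduces to $\CC(D)$
modulo~$2$. Write $d^o=\sum d^o_i$ for its differential.

Let $s(\sigma)$ be the number of splits on an increasing path from
$(0,\dots,0)$ to $\sigma$. Let $X^o_e$ be $(-1)^{s(\sigma)}$ times left
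multiplication by the circle through $e$. It commutes with every $d^o_i$. Number
the ends at $i$ so that $1$ and $3$ lie on the overpass, and put
\begin{equation}\label{eq:Y}
Y_i=X^o_{i,1}-X^o_{i,3}=X^o_{i,2}+X^o_{i,4}-2X^o_{i,3}.
\end{equation}
At one crossing, a merge followed by a split is $\pm Y_i$, while a split
followed by a merge is zero. So there is a unique choice of signs for the
reverse saddles $H^o_i$ such that $d^o_iH^o_i+H^o_id^o_i=Y_i$.

We claim that, for one of the two conventions, $G=d^o_jH^o_i+H^o_id^o_j$
vanishes whenever $j\ne i$. On a face with coordinates $(\sigma_i,\sigma_j)$, the
map $G$ goes from $(1,0)$ to $(0,1)$. We have
$d^o_iG-Gd^o_i=Y_id^o_j-d^o_jY_i=0$. The two terms on the left start at
different states, so both vanish. Merges are surjective and splits are
injective. Hence $G=0$ unless $i$ is a split at $(0,0)$ and a merge at $(0,1)$,
that is, unless the face is a ladybug.

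On a ladybug face, each summand of $G$ is the same non-zero map up to sign, a
merge followed by a split. Their relative sign is reversed by changing the sign
of one edge or by reversing one arrow. It depends only on the product of the
edge signs and on the configuration of the circle and its two labeled arrows in
the oriented sphere. Indeed, this configuration determines which ends lie on the
overpass, and $s(1,0)=s(0,1)$. There are exactly two such configurations, one of
type X and one of type Y. Therefore one of the two conventions gives $G=0$ on
all faces. We adopt it, so that $d^oH^o_i+H^o_id^o=Y_i$.

Now travel once around $K_k$, starting on an edge $e$. Give the successive dots
signs that change exactly at the underpasses. Let $N$ be the number of
underpasses, and let $o_1,\dots,o_N$ be their over-ends numbered $3$.
By~\eqref{eq:Y}, the difference of two successive signed dots is $\pm Y_i$ at an
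overpass and $\pm(Y_i+2X^o_{i,3})$ at an underpass. These differences add up to
$((-1)^N-1)X^o_e$. Thus a signed sum $\xi^o$ of the $H^o_i$, with one term for
each passage, satisfies
\[
d^o\xi^o+\xi^od^o=2Z,\qquad Z\equiv\sum_{j=1}^N(X_e+X_{o_j})\pmod 2 .
\]
Self-crossings are passed twice, so $\xi^o$ reduces to $\xi_{\{k\}}$. Apply this
identity to a lift of a cycle modulo $2$ and divide by $2$. On homology this
gives
\[
[\beta^o,\xi_{\{k\}}]=Z=\sum_{l\ne k}\lk(K_k,K_l)(X_k+X_l).
\]
This is the claim for $\chi=\{k\}$, and both sides of the claim are linear
in~$\chi$.
\end{proof}

Together with Lemma~\ref{lem:free}, this shows that
\begin{equation}\label{eq:dots}
X_T=0\ \text{ on }\ \tH_{\Z_2}(L)\quad\text{for all }T\in\im\Delta .
\end{equation}

\subsection{Ballinger's spectral sequence}
We adapt to links the complex of~\cite[Section~3]{Ch}, which is based
on~\cite{Ba}. Let
\[
S=\Z_2[h,X_e]\big/\bigl(X_{e_0},\ X_{i,1}+X_{i,2}+X_{i,3}+X_{i,4}\bigr),
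\]
where $e$ runs over the edges and $i$ over the crossings. Let $\mathcal Z$ be
the space of cycles modulo $2$ in the underlying graph of $D$ that avoid $e_0$.
It has dimension $n$, and $S$ is the polynomial ring on $h$ and
$\mathcal Z^*$. Identity~\eqref{eq:sum} holds in $S$.

Let $a_i$ be the sum of the variables at two ends that are joined by the
oriented smoothing at $i$. Define $a_i'$ in the same way for the other
smoothing. Then $x_i=a_i+a_i'+h$. For a linear form $\ell$ put
$\varphi(\ell)=\ell^2+h\ell$. The map $\varphi$ is additive.

\begin{lem}\label{lem:potential}
In $S$ one has $\sum a_ia_i'=0$, $\sum a_ia_i'x_i=0$, and $\sum a_ix_i=0$.
\end{lem}
\begin{proof}
The value of $a_ia_i'$ on $z\in\mathcal Z$ is $1$ exactly when $z$ crosses the
complementary cycle transversally at $i$. Two cycles in the plane cross an even
number of times, which gives the first identity. Applying the derivation
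$X_e\mapsto X_e^2$ gives $\sum a_ia_i'(a_i+a_i')=0$, and the second identity
follows.

Color the regions of $D$ as a checkerboard. Exactly one arc of the oriented
smoothing at $i$ consists of edges with black on their left. Use this arc to
express $a_i$. Then every such edge occurs twice in $\sum a_i$, so $\sum a_i=0$.
Finally, $\sum a_ix_i=\sum a_ia_i'+\varphi(\sum a_i)$.
\end{proof}

Let $\MM$ be the direct sum, over all states $\sigma$, of copies of
$S[c_1,\dots,c_n]/(c_i^2-x_i)$. The \emph{height} $\eta$ is the homological
degree of the state. The \emph{weight} $p$ equals $1$ on each $c_i$ and $2$ on
linear forms in $S$.

Let $E_i^+$ be the identity map from the copy with $\sigma_i=0$ to the adjacent
copy with $\sigma_i=1$, extended by zero. Let $E_i^-$ be the opposite map. Put
$\tau_i=0$ if $\sigma$ has the oriented smoothing at $i$, and $\tau_i=1$
otherwise. Let $\omega_i$ multiply a monomial by the sum modulo $2$ of $\tau_i$
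and the exponent of $c_i$. Define
\begin{gather*}
d_i=c_iE_i^+,\qquad H_i=c_iE_i^-,\qquad
P_i=c_i(1+\omega_i),\qquad P_i'=c_i\omega_i,\\
d=\sum_i d_i,\qquad Q=\sum_i(a_iP_i+a_i'P_i').
\end{gather*}
Operators with different indices commute. The four operators in the first line
square to zero, and $[d_i,H_i]=[P_i,P_i']=x_i$. Both $d_i$ and $H_i$ commute
with $c_i$ and $\omega_i$, hence with $Q$. Moreover, $Q^2=\sum a_ia_i'x_i=0$. So
$Q+d$ is a differential. It has degree $3$ for the \emph{total grading}
$p+2\eta$.

\begin{lem}[{cf.~\cite[Lemma~3.1 and Proposition~3.2]{Ch}}]\label{lem:E1}
The $S$-module $H(\MM,Q)$ is isomorphic to $\tC_h(D)$, with
$q=\eta-p+\mathrm{const}$. The maps $d_i$ and $H_i$ induce the saddles of the
same names.
\end{lem}
\begin{proof}
Fix a state with $k$ unmarked circles. Let $\alpha_i$ be whichever of
$a_i,a_i'$ belongs to its smoothing at $i$, and let $\alpha_i'$ be the other
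one. Square-free monomials in the $c_i$ identify the summand of this state with
$S\otimes\Lambda^*\Z_2^n$. Then $Q$ is exterior multiplication by
$\sum\alpha_i\mathbf e_i$ plus contraction with the form
$\mathbf e_i\mapsto x_i\alpha_i'$.

Generators can be removed from such a complex one at a time. For a basis vector
$\mathbf b$, write elements as $y+\mathbf b\wedge z$. Then
$Q(y,z)=(Q'y+gz,\,fy+Q'z)$ for some ring elements $f,g$. If $f$ is not a zero
divisor, the surjection $(y,z)\mapsto z\bmod f$ is a quasi-isomorphism, since a
cycle $(y,fw)$ in its kernel equals $Q(w,0)$. Likewise, $(y,z)\mapsto y\bmod g$
is a quasi-isomorphism if $g$ is not a zero divisor.

The kernel of $(\alpha_i)\colon\mathcal Z\to\Z_2^n$ is spanned by the unmarked
circles, so its image $W$ has dimension $n-k$. Also,
$S/(\alpha_1,\dots,\alpha_n)=\Z_2[h,X^{(1)},\dots,X^{(k)}]$, with one variable
for each unmarked circle. In this quotient, $\alpha_i'$ is the sum of the
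variables of the two arcs at $i$. Since $D$ is connected,
$\mathbf e_i\mapsto\alpha_i'$ maps $\Z_2^n$ onto the span of the $X^{(j)}$. This
map kills $W$, as one sees by polarizing $\sum\alpha_i\alpha_i'=0$. By
dimension, its kernel is $W$.

Choose a basis of $W$ and complete it by preimages of the $X^{(j)}$. Remove the
first $n-k$ basis vectors by the first rule. Their coefficients $f$ form a basis
of the span of the $\alpha_i$. Modulo these, $x_i\alpha_i'=\varphi(\alpha_i')$.
So the remaining vectors have $g=\varphi(X^{(j)})$, and the second rule removes
them. We are left with $\Z_2[h,X^{(j)}]/(\varphi(X^{(j)}))$, generated in weight
$n-k$.

By weight, multiplication by $c_i$ in the direction of a merge sends the
generator either to the generator or to zero. Going back along the same edge
gives $x_i$ times the original generator, which is non-zero. Hence the merge
sends $1$ to $1$ and the split sends $1$ to $x_i$. Both are $S$-linear, so they
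are the usual saddles.
\end{proof}

Both $\MM$ and $H(\MM,Q)$ are free over $\Z_2[h]$, so we may reduce modulo $h^2$
or $h$. Filtering $Q+d$ by height gives spectral sequences with $E_2=\tH_R$ and
$E_2=\tH_{\Z_2}(L)$, and a map from the first to the second. The $j$-th
differential $\delta_j$ has bidegree $(j,3j-3)$. All $q$-gradings have the same
parity, so $\delta_2=0$ and $\delta_3$ is defined on $E_2$.

\subsection{Vanishing of the third differential}
Let $\chi$ be a sublink that avoids $e_0$. It is an element of $\mathcal Z$, and
we let $\partial_\chi$ be differentiation of $S$ in its direction. Then
$\partial_\chi x_i=0$, while $\partial_\chi a_i=\partial_\chi a_i'$ equals $1$
exactly for $i\in M(\chi)$. So $\partial_\chi$ acts on $\MM$, commutes with
$c_i$, $E_i^\pm$, and $\omega_i$, and satisfies
\begin{equation}\label{eq:partial}
[Q,\partial_\chi]=\sum_{i\in M(\chi)}c_i .
\end{equation}

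For knots, Cheng obtains the identity $h\delta_3=0$ from his conjugation
formula. We prove it directly for links. The second half of the proof follows
the idea of~\cite[Lemma~4.2]{Ch}.

\begin{prop}\label{prop:d3}
One has $h\delta_3=0$ on $\tH_R$. Hence $\delta_3=0$ on $\tH_{\Z_2}(L)$.
\end{prop}
\begin{proof}
Let $\varepsilon$ be the operator on $\tC_h(D)$ that equals $0$ on one class of
$q$-gradings modulo $4$ and $1$ on the other. We construct a height-preserving
chain map of $(\MM,Q+d)$ that commutes with $h^2$ and induces $h\varepsilon$ on
$E_1$. Then $\delta_3$ commutes with $h\varepsilon$. Since $\delta_3$ raises $q$
by $6$, this gives $0=[h\varepsilon,\delta_3]=h\delta_3$. The second claim then
follows from Lemma~\ref{lem:free}.

The common kernel in $\mathcal Z$ of the forms $x_i+h$ consists of the sublinks
that avoid $e_0$. So the linear relations between the $x_i$ form a space of
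dimension at most $m-1$. As $D$ is connected, the relations~\eqref{eq:sum} fill
this space. The linear syzygies of independent linear forms are spanned by the
Koszul ones. Hence the identity $\sum a_ix_i=0$ shows that
\[
\sum_ia_i\otimes\mathbf e_i=
\sum_{i<j}A_{ij}(x_j\otimes\mathbf e_i+x_i\otimes\mathbf e_j)
+\sum_\chi\ell_\chi\otimes\sum_{i\in M(\chi)}\mathbf e_i
\]
for some $A_{ij}\in\Z_2$ and linear forms $\ell_\chi$. Put
\[
G_1=\sum_{i<j}A_{ij}c_ic_j+\sum_\chi\varphi(\ell_\chi)\partial_\chi,\qquad
G_2=\sum_{i<j}P_i'P_j',\qquad G_3=\sum_ia_i\omega_i .
\]
These operators commute with all $d_i$ and $H_i$. We have
$[Q,c_i]=\varphi(x_i)$, $[Q,P_i']=a_ix_i$, and
$[Q,\omega_i]=a_iP_i+a_i'P_i'$. Using~\eqref{eq:partial}, the additivity of
$\varphi$, and $\sum a_ix_i=0$, we find
\begin{gather*}
[Q,G_1]=\sum\varphi(a_i)(P_i+P_i'),\qquad [Q,G_2]=\sum a_ix_iP_i',\\
[Q,G_3]=\sum(a_i^2P_i+a_ia_i'P_i').
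\end{gather*}
The sum of these three commutators is $h\sum a_iP_i$.

For a monomial, let $N$ be the number of indices with $\omega_i=1$. Since
$\eta\equiv\sum\tau_i\pmod2$, the number $(p-N-\eta)/2$ is an integer. It is
raised by $1$ by $a_iP_i$, by $H_i$, and by linear forms. It is raised by $2$ by
$a_i'P_i'$ and is preserved by $d_i$. Let $\gamma$ be multiplication by this
integer modulo $2$. Then $[Q,\gamma]=\sum a_iP_i$, so
\[
\Omega=G_1+G_2+G_3+h\gamma
\]
commutes with $Q$, with every $d_i$, and with $h^2$. It preserves each state and
raises the weight by $2$.

Every $\varphi(\ell)$ acts as zero on $\tC_h(D)$. On this complex we therefore
have $[\Omega,\ell]=h\ell$ for linear forms $\ell$, and $[\Omega,H_i]=hH_i$. The
operator $h\varepsilon$ has the same commutators. So $\Omega+h\varepsilon$ is
$S$-linear and commutes with all saddles. At a state $\sigma$, it is
multiplication by a linear form $\ell_\sigma$ in $h$ and the circle variables. A
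merge from $\sigma$ to $\sigma'$, in either direction of the cube, takes
$\ell_\sigma$ to $\ell_{\sigma'}$.

It remains to show that all the $\ell_\sigma$ come from one linear form
$\ell\in S$, since $\Omega+\ell$ is then the required map. Choose a state
$\sigma_0$ with one circle. Its forms $\alpha_1,\dots,\alpha_n$, together with
$h$, are a basis of the linear forms in $S$. At the $i$-th neighbor of
$\sigma_0$, the $\alpha_j$ with $j\ne i$ vanish and $h,\alpha_i$ are a basis.
After subtracting a suitable $\ell$, we may therefore assume that
$\ell_\sigma=0$ at $\sigma_0$ and at all its neighbors.

Suppose that $\sigma$ is a state closest to $\sigma_0$ with $\ell_\sigma\ne0$.
It differs from $\sigma_0$ at $k\ge2$ crossings. Changing $\sigma$ at any of
them leads to a state with zero form. This change cannot be a split, because the
opposite merge would give $\ell_\sigma=0$. So it is a merge, and $\ell_\sigma$
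is the sum of the variables of the two merged circles. Thus all $k$ surgery arcs
join the same two circles. Surgery on $k$ disjoint arcs between two circles in
the sphere produces $k$ circles. This contradicts the choice of $\sigma_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:jones}}
Write $\langle T,\chi\rangle=\sum_kT_k\chi_k$.

\begin{prop}\label{prop:contract}
For every $T\in\im\Delta$ there is an endomorphism $F_T$ of $\tH_{\Z_2}(L)$ such
that $[u_\chi,F_T]=\langle T,\chi\rangle\cdot\mathrm{id}$ for all $\chi$.
\end{prop}
\begin{proof}
The set $T$ has even cardinality, so neither side changes when $\chi$ is
replaced by its complement. Assume that $\chi$ avoids $e_0$, and work in
$\MM/h$. With indices in $M(\chi)$, put
\[
v=\sum_{i<j}H_iH_j+\sum_iE_i^-+\partial_\chi .
\]
We have $[Q,E_i^-]=(a_i+a_i')H_i=x_iH_i$ and $[d,E_i^-]=c_i$. So the commutators
of $Q+d$ with the three terms of $v$ are $\sum x_iH_i$, $\sum(x_iH_i+c_i)$, and
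$\sum c_i$. Hence $v$ is a chain map. It has total degree $-2$, lowers the
height by at most $2$, and induces $u_\chi$ on $E_2$. Choose one edge on each
component in $T$, and let $X$ be the sum of their variables. Then
$[v,X]=\partial_\chi(X)=\langle T,\chi\rangle$.

Retract $(\MM/h,Q)$ onto $\tC(D)$ state by state, and then retract $(\tC(D),d)$
onto its homology. Two applications of the perturbation lemma give a retraction
$\iota,\pi,\kappa$ of $(\MM/h,Q+d)$ onto $(\tH_{\Z_2}(L),\partial)$. All these
maps are homogeneous for the total grading. The maps $\iota$ and $\pi$ do not
lower the height, and $\kappa$ lowers it by at most $1$. Since
$\iota\pi=1+[Q+d,\kappa]$ and $\pi\iota=1$,
\begin{equation}\label{eq:transfer}
[\pi v\iota,\pi X\iota]=\langle T,\chi\rangle+[\partial,\psi],\qquad
\psi=\pi(v\kappa X+X\kappa v)\iota .
\end{equation}

Decompose these maps by the change in height. The parity of $q$ is constant, so
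each change has the parity of the total degree of the map. The first possible
component of $\partial$ is $\delta_3$, which vanishes by
Proposition~\ref{prop:d3}. So $\partial$ raises the height by at least $5$,
whereas $\psi$ lowers it by at most $3$. The lowest component of $\pi v\iota$ is
$u_\chi$. The height-preserving component of $\pi X\iota$ is $X_T$, which
vanishes by~\eqref{eq:dots}. Let $F_T$ be its next component, which raises the
height by $2$ and does not depend on $\chi$. The height-preserving part
of~\eqref{eq:transfer} is the required identity.
\end{proof}

Choose a basis $T_1,\dots,T_r$ of $\im\Delta$ and vectors $\chi_1,\dots,\chi_r$
dual to it. By Proposition~\ref{prop:contract}, $u_{\chi_1}$ is an acyclic
differential of bidegree $(-2,-4)$. So the Poincar\'e polynomial of
$\tH_{\Z_2}(L)$ is $1+t^2q^4$ times that of $\ker u_{\chi_1}$. For $j>1$, the
maps $u_{\chi_j}$ and $F_{T_j}$ commute with $u_{\chi_1}$ and hence preserve its
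kernel. Repeating the argument inside this kernel proves
Theorem~\ref{thm:jones}.\qed

\begin{prop}\label{prop:tate}
If $\Delta\chi\ne0$, then the differential $d+\Pi_\chi+1$ on $\CC(D)$ is
acyclic.
\end{prop}
\begin{proof}
Since $\Delta$ is symmetric, some $T\in\im\Delta$ has
$\langle T,\chi\rangle=1$. So $u_\chi$ is acyclic on $\tH_{\Z_2}(L)$. Transfer
the perturbation $\Pi_\chi+1=\xi_\chi+u_\chi+\cdots$ from $\tC(D)$ to its
homology. The components of homological degrees $-1$ and $-2$ are $\xi_\chi$ and
$u_\chi$, because any term that involves the homotopy has degree at most $-3$.
The first component is zero by Lemma~\ref{lem:free}. Lemma~\ref{lem:leading} now
shows that $d+\Pi_\chi+1$ is acyclic on $\tC(D)$. Finally, $\CC(D)$ is an
extension of two copies of $\tC(D)$, compatibly with this differential.
\end{proof}

\section{Twisted Khovanov homology and linking numbers}\label{sec:twisted}
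In this section $h=0$. Subsections~4.1 and~4.2 make no assumption about torsion.

\subsection{Acyclic pairs}
Let $T\in\Z_2^m$. Let $A$ be a sum of dots, the number of which on $K_k$ is
congruent to $T_k$ modulo $2$. We call the pair $(L,T)$ \emph{acyclic} if the
differential $d+A$ on $\CC(D)$ is acyclic. This complex is a specialization of
the twisted complex of Roberts~\cite{R} and Jaeger~\cite{J}.

The notion does not depend on $A$ or $D$. Indeed, by~\eqref{eq:local},
conjugation by $1+H_i$ adds $x_i$ to the differential, which moves a dot through
the crossing $i$. Two dots on one edge cancel. The usual quasi-isomorphism of a
Reidemeister move commutes with dots outside the disk of the move, so it remains
a quasi-isomorphism for $d+A$.

\begin{lem}\label{lem:nonzero}
The pair $(L,T)$ is not acyclic in each of the following cases:
\begin{enumerate}
\item[(i)] $T=0$;
\item[(ii)] $|T|$ is even and $\det L\ne0$;
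\item[(iii)] $|T|=2$ and $L$ is non-split.
\end{enumerate}
\end{lem}
\begin{proof}
Case (i) holds because Khovanov homology never vanishes. If $|T|$ is even, then
$\nu$ commutes with $d+A$ by~\eqref{eq:nu}. So $(\tC(D),d+A)$ is a direct
summand of $(\CC(D),d+A)$, and it suffices to consider this summand.

Both $d$ and $A$ lower $q-2\eta$ by $2$, where $\eta$ is the homological degree.
The Euler characteristic of $\tC(D)$ for this grading has absolute value
$|\widetilde J_L(\sqrt{-1})|=|\det L|$. This proves (ii).

For (iii), put the marked edge on one component of $T$ and an edge $e$ on the
other. Lipshitz and Sarkar~\cite{LS} proved that the unrolled complex
$(\tC(D)[Y^{\pm1}],d+YX_e)$ is acyclic if and only if a sphere in
$S^3\setminus L$ separates these two components. The complex is graded, so
setting $Y=1$ does not affect acyclicity.
\end{proof}

\subsection{Splitting a link}
Let $L=L'\cup L''$. We call $D$ a \emph{clasp diagram} if it is obtained as
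follows. Start with disjoint diagrams $D'$ and $D''$ of $L'$ and $L''$. Make
second Reidemeister moves between $D'$ and $D''$ in disjoint disks. Then change
one crossing in some of the resulting bigons.

Clasp diagrams always exist. Take any diagram of $L$ and change the crossings at
which $L'$ passes under $L''$. Now $L'$ can be placed above a horizontal plane
and $L''$ below it. The link $L$ is recovered by pushing fingers of $L'$ and
$L''$ along disjoint vertical segments and clasping them at the plane. After
twisting the fingers if necessary, a generic projection from the side is a clasp
diagram. Extra second Reidemeister moves make it connected.

We use the same letter for a vector in $\Z_2^m$ and for its restrictions to
sublinks. Part~(a) below is a twisted form of the argument of Batson and
Seed~\cite{BS}.

\begin{prop}\label{prop:split}
Let $L=L'\cup L''$, and let $\chi$ be the vector of $L'$.
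\begin{enumerate}
\item[(a)] If $(L,T)$ is acyclic, then $(L',T)$ or $(L'',T)$ is acyclic.
\item[(b)] If $d+\Pi_\chi+1$ is acyclic on $\CC(D)$ for a clasp diagram $D$,
then $(L',\Delta\chi)$ or $(L'',\Delta\chi)$ is acyclic.
\end{enumerate}
\end{prop}
\begin{proof}
Let $D$ be a clasp diagram, and let $A$ be a sum of dots outside the disks of
the bigons. We follow the differentials $d+\xi_\chi+A$ and $d+\Pi_\chi+1+A$
while $D$ is turned into $D'\sqcup D''$.

A crossing change at $i\in M(\chi)$ preserves the underlying vector space and
exchanges $d_i$ with $H_i$. So it does not affect $d+\xi_\chi+A$. For the second
differential, write $d=d'+d_i$ and $\Pi_\chi=\Pi'(1+H_i)$.
By~\eqref{eq:sum}, $[d',\Pi']=x_i\Pi'$. Let $\tau$ be the projection onto one of
the two smoothings at $i$. Let $g$ be the involution that equals $\Pi'$ on the
image of $\tau$ and $1$ on its kernel. Then
\[
g\bigl(d'+d_i+\Pi'(1+H_i)+1+A\bigr)g
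=d'+H_i+\Pi'(1+d_i)+1+A+\tau x_i .
\]
The right-hand side is the differential of the same kind for the new diagram,
with $A$ replaced by $A+\tau x_i$.

The operator $\tau x_i$ is the sum of the dots at two adjacent ends of $i$ that
are joined by the other smoothing. We choose $\tau$ so that these are the two
ends not on the bigon. One of them lies on $L'$ and the other on $L''$. The
number of changed crossings between $K_k\subset L'$ and $K_l\subset L''$ is
congruent to $\lk(K_k,K_l)$ modulo $2$. Hence the added dots have total parity
vector $\Delta\chi$.

After the crossing changes, each bigon can be removed by a second Reidemeister
move. Let $i,j$ be its crossings. The standard quasi-isomorphism from the
smaller complex is $f(z)=(z,\,s(z)\otimes1)$, see~\cite{Kh,BN}. Its two entries
lie in the two smoothings of middle height. Here $s$ is the saddle between the
two strands, and $1$ labels the small circle. The reverse saddles send each
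entry to $s(z)$ in the lowest smoothing. Therefore $(H_i+H_j)f=0$ and
$H_iH_jf=0$. Also, $f$ commutes with all saddles and dots outside the disk. So
$f$ intertwines both kinds of perturbed differentials, and it is a
quasi-isomorphism for them.

On $D'\sqcup D''$ we have $\xi_\chi=0$ and $\Pi_\chi=1$. The complex is then the
tensor product of twisted complexes of $D'$ and $D''$, which is acyclic only if
one of the factors is. Starting with $A=0$, we obtain (b).

For (a), note that $d+A$ lowers $q-2\eta$ by $2$, while $\xi_\chi$ preserves it.
By Lemma~\ref{lem:leading}, if $d+A$ is acyclic then so is $d+\xi_\chi+A$. Now
the same reduction applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $\HH(L)$ has no direct summand $\Z_2$. The set $T=\Delta\chi$ of
odd components is non-empty. Apply Propositions~\ref{prop:tate}
and~\ref{prop:split}(b) to a connected clasp diagram. They show that $(L',T)$ or
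$(L'',T)$ is acyclic. By repeated use of Proposition~\ref{prop:split}(a), one of
the sublinks in the given partitions forms an acyclic pair with $T$. This
contradicts Lemma~\ref{lem:nonzero}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:graph} and Corollary~\ref{cor:count}}
The graph argument in the next lemma is a familiar one from the theory of
perfect forests, cf.~\cite{Sc}.

\begin{lem}\label{lem:join}
Let $T$ be a set of components of a link $L$ that meets every connected
component of $\Gamma(L)$ in an even number of vertices. Then $L$ can be
partitioned into sublinks with non-zero determinant, each containing an even
number of elements of $T$.
\end{lem}
\begin{proof}
Join the vertices of $T$ in pairs by paths and add the paths modulo $2$. This
gives a spanning subgraph whose vertices of odd degree are exactly those of $T$.
Choose such a subgraph with the fewest edges. It has no cycles. Its trees are
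induced subgraphs of $\Gamma(L)$, since otherwise a path of length at least $2$
could be replaced by one edge. Each tree contains an even number of vertices
of~$T$.

Consider the sublink of such a tree, and let $k$ be its number of components.
Its Conway polynomial is $\nabla(z)=z^{k-1}(b_0+b_1z^2+\cdots)$. By
Hoste~\cite{Ho}, $b_0$ is, up to sign, the sum over all trees on $k$ vertices of
the products of the linking numbers along the edges. Exactly one of these
products is odd. So $b_0$ is odd, and the determinant $|\nabla(2\sqrt{-1})|$ is
non-zero.
\end{proof}

Assume now that $\HH(L)$ has no direct summand $\Z_2$. The \emph{cut} of $\chi$
is the set of edges of $\Gamma(L)$ between $\chi$ and its complement. The odd
components are the vertices that meet an odd number of these edges.

\begin{proof}[Proof of Theorem~\ref{thm:graph}(a)]
Let $B$ be a block with at least three vertices. We first show:
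\begin{itemize}
\item[$(*)$] If the vertices of $B$ are divided into two connected parts joined
by an even number of edges, then every vertex meets an even number of these
edges.
\end{itemize}
Extend the division to $\Gamma(L)$ without enlarging the cut. To do so, put each
vertex outside $B$ on the side of the vertex of $B$ through which it is
attached, and put the other connected components on either side. On each side,
the odd vertices lie in one connected subgraph and their number is even. By
Lemma~\ref{lem:join}, both sides can be partitioned into sublinks of kind~(ii).
Theorem~\ref{thm:criterion} shows that there are no odd vertices, which
is~$(*)$.

Removing a vertex leaves $B$ connected, and each of its neighbors meets exactly
one of the removed edges. By $(*)$, all degrees in $B$ are odd. Hence $B$ has an
even number of vertices.

Call an edge $kl$ of $B$ \emph{good} if $B\setminus\{k,l\}$ is connected. An
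even number of edges of $B$ leave $\{k,l\}$. So, by $(*)$, the two ends of a
good edge have the same neighbors in $B\setminus\{k,l\}$. If all edges are good,
then $B$ is complete, because it is connected.

Otherwise, choose an edge $kl$ that is not good and a connected component $U$ of
$B\setminus\{k,l\}$, with $U$ as small as possible. As $B$ has no cut vertex,
both $k$ and $l$ have neighbors in every such component. Let $j\in U$ be a
neighbor of $k$. The edge $jk$ is not good, since a neighbor of $k$ in another
component is not adjacent to $j$. The vertices outside $U\cup\{k\}$ span a
connected subgraph. So some component of $B\setminus\{j,k\}$ lies in
$U\setminus\{j\}$. This contradicts the choice of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}(b)]
Take a shortest path from $k$ to $l$, and let $B$ and $B'$ be the blocks of its
first and last edges. They are complete graphs of even order by~(a), so
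$l\notin B$ and $k\notin B'$. Delete the edges of $B$ at $k$ and the edges of
$B'$ at $l$. The connected component of $\Gamma(L)$ under consideration falls
into three pieces. One contains $k$, one contains $l$, and the third contains
all the other vertices of $B$ and $B'$.

Let $L'$ correspond to the first two pieces, and let $L''$ be the rest of $L$.
The cut consists of the deleted edges. The odd components of $L'$ are $K_k$ and
$K_l$. Those of $L''$ lie in the third piece, and their number is even. By
Lemma~\ref{lem:join}, $L''$ can be partitioned into sublinks of kind~(ii).

If $K_k\cup K_l$ were non-split, it would be of kind~(iii), and the rest of $L'$
would be of kind~(i). Theorem~\ref{thm:criterion} would then give a
$\Z_2$-summand.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Consider a graph whose blocks are complete, and choose a root in each connected
component. For a vertex $k$ that is not a root, take the first edge of a
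shortest path from $k$ to the root. Record its other end $l$ and the least
vertex different from $l$ in its block. For a root $k$, record $(k,k)$. These
$m$ pairs determine the blocks and hence the graph. So there are at most
$m^{2m}$ such graphs, and Theorem~\ref{thm:graph}(a) applies to all the others.

If $\Gamma$ has a cycle, then it has a block with at least three vertices. If no
four vertices are pairwise adjacent, this block is not a complete graph of even
order.
\end{proof}

\end{document}
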